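# Quiver matrix models and the Schlesinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the planar limit of the quiver matrix model with an arbitrary symmetric interaction matrix and arbitrary polynomial potentials, for eigenvalues filling disjoint segments. The resolvents are expressed through one solution of the Schlesinger equations. This solution does not depend on the potentials, and its τ-function is an explicit Fredholm determinant.

In the perturbative regime the free energy satisfies the WDVV equations and is differentially algebraic. For a connected quiver, the planar moments are algebraic exactly when the quiver is of type ADE. The resolvents are expressible by quadratures exactly when it is of type ADE, is of affine type ADE, or has two vertices.

**Contents**

Introduction
1. An integrable operator and a Riemann–Hilbert problem
2. Lax pair and the Schlesinger equations
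3. Fredholm determinant and the τ-function
4. Perturbative solution and WDVV
5. Reflection group and algebraicity

References

## Introduction

Fix a real symmetric $n\times n$ matrix $C$ with $C_{ii}=2$, and real polynomials $V_1,\dots,V_n$. The associated matrix model has $N_i$ eigenvalues $x_{ia}$ of species $i$, with weight
$$
\prod_i\prod_{a<b}(x_{ia}-x_{ib})^2\ \prod_{i<j}\prod_{a,b}|x_{ia}-x_{jb}|^{C_{ij}}\ \prod_{i,a}e^{-V_i(x_{ia})/\hbar}. \tag{0.1}
$$
When $-C_{ij}$ is the number of edges joining $i$ and $j$ in a graph, (0.1) is called a *quiver matrix model*. Such models were introduced in [KMMMP] and [Ko], and they occur in supersymmetric gauge theory [DV]. The same interactions define the vector equilibrium problems of approximation theory.

The basic problem is to find the planar limit $\hbar\to0$, $\hbar N_i\to h_i$. For $n=1$ this goes back to [BIPZ]. For Dynkin diagrams the answer is given by an algebraic curve; see [DV], and [BB] for chains. The case $n=2$ and the related $O(\mathsf n)$ model are solved by theta functions [EK], [GJSZ], [BBG]. Under suitable hypotheses, the higher orders in $\hbar$ are determined by the planar one- and two-point functions [BEO]. To our knowledge, however, the planar problem itself has remained unsolved for a general graph.

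We solve it here for every $C$, and we determine when the solution reduces to algebraic functions or to quadratures.

Suppose that species $i$ fills a segment $I_i=[u_{2i-1},u_{2i}]$, and that these segments are disjoint. A species with several cuts is covered by treating the cuts as separate species with $C_{ij}=2$. The limiting measures $\mu_i$, of masses $h_i$, form a critical point of
$$
\mathcal E(\mu)=\frac12\sum_{i,j}C_{ij}\iint\log|x-y|\,d\mu_i(x)\,d\mu_j(y)-\sum_i\int V_i\,d\mu_i .
$$
In terms of the resolvents $W_i(x)=\int d\mu_i(y)/(x-y)$ and their boundary values $W_{i,\pm}$, this means
$$
W_{i,+}+W_{i,-}+\sum_{j\ne i}C_{ij}W_j=V_i'\ \text{ on } I_i,\qquad W_i=\frac{h_i}x+O(x^{-2})\ \text{ at }\infty. \tag{0.2}
$$
We allow inverse square root singularities at the endpoints. An endpoint is *soft* if $W=(W_1,\dots,W_n)^t$ is bounded near it.

Put $\sigma_i(x)=(x-u_{2i-1})(x-u_{2i})$, with $\sqrt{\sigma_i}\sim x$ at infinity. Surround the segments by positively oriented contours $\gamma_i$ that bound disjoint closed domains. The symbol $\oint$ will include the factor $1/(2\pi\sqrt{-1})$. Let $\mathcal K$ be the operator $g\mapsto\oint\mathcal K(x,y)g(y)\,dy$ on $L^2(\bigcup\gamma_i)$ with kernel
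$$
\mathcal K(x,y)=\frac{C_{ij}}{2}\,\frac{\sqrt{\sigma_j(y)}}{\sqrt{\sigma_j(x)}}\,\frac1{x-y},\qquad x\in\gamma_i,\ y\in\gamma_j,\ i\ne j,
$$
and $\mathcal K(x,y)=0$ for $i=j$. Set $D(u)=\det(1+\mathcal K)$, and let $\mathcal U$ be the set of configurations $u=(u_1,\dots,u_{2n})$ with $D(u)\ne0$.

**Theorem 1.** *(i) The set $\mathcal U$ is open and dense. It contains every configuration whose segments are sufficiently short compared with their mutual distances. If $C$ is positive semidefinite, it contains all configurations.*

*(ii) There are analytic functions $\alpha_p,\beta_p:\mathcal U\to\mathbb C^n$, $1\le p\le 2n$, depending only on $C$, such that*
$$
\sum_p\alpha_p\alpha_p^t=\sum_p\beta_p\beta_p^t=0,\qquad \sum_p\beta_p\alpha_p^t=1, \tag{0.3}
$$
$$
\frac{\partial(\alpha_p,\beta_p)}{\partial u_r}=\frac{\alpha_p^t\beta_r}{u_p-u_r}\,(\alpha_r,\beta_r)\quad(r\ne p),\qquad \sum_r\frac{\partial(\alpha_p,\beta_p)}{\partial u_r}=0. \tag{0.4}
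$$
*The matrices $A_p=\beta_p\alpha_p^t$ solve the Schlesinger equations, with τ-function $D(u)\prod_i(u_{2i}-u_{2i-1})^{1/4}$.*

*(iii) Let $u\in\mathcal U$. Define $n\times n$ matrices $\Phi(x)$ and $\Theta(x)$ by*
$$
\Phi'=-\Phi\sum_p\frac{\beta_p\alpha_p^t}{x-u_p},\qquad \Theta'=-\Phi\sum_p\frac{\beta_p\beta_p^t}{x-u_p}, \tag{0.5}
$$
*with $x\Phi\to1$ and $\Theta\to0$ at infinity. For all $V$ and $h$, the unique solution of (0.2) is*
$$
W=\Theta V'+\Phi R,\qquad R=h-\big[\Phi^{-1}\Theta V'\big]_{\rm pol}, \tag{0.6}
$$
*where $[\,\cdot\,]_{\rm pol}$ denotes the polynomial part at infinity. The endpoint $u_p$ is soft if and only if*
$$
\alpha_p^tR(u_p)+\beta_p^tV'(u_p)=0. \tag{0.7}
$$

The Laurent coefficients of $\Phi$ and $\Theta$ at infinity are polynomials in $(u,\alpha,\beta)$. Hence the endpoint equations (0.7) and all moments of the $\mu_i$ are polynomial in these quantities.

Next we consider the solution that sums the planar Feynman diagrams of (0.1). Assume that $V_i(0)=0$ and that $V_i$ has a nondegenerate local minimum at $c_i$, with the $c_i$ distinct. For small positive masses there is a solution with soft endpoints, concentrated near the $c_i$ (Lemma 4.1).

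Let $k_i$ be the coefficient of $x$ in $V_i$. We keep the other coefficients fixed and let
$$
t=(t_1,\dots,t_{2n})=(h_1,\dots,h_n,k_1,\dots,k_n)
$$
vary in a small ball $B$ on which this *perturbative solution* is defined. Its free energy is $F(t)=\mathcal E(\mu)$. Subscripts on $F$ denote partial derivatives.

**Theorem 2.** *(i) The moments $\int x^l d\mu_i$, the third derivatives of $F$, and all their derivatives generate a field of transcendence degree at most $n(2n-1)$ over $\mathbb C(t)$. In particular, each of these functions satisfies an algebraic differential equation of order at most $n(2n-1)$ in each variable $t_a$, whatever the degrees of the potentials.*

*(ii) The function $F$ satisfies the WDVV equations: the expression*
$$
\sum_{i=1}^n\big(F_{ab\,h_i}F_{k_i\,cd}+F_{ab\,k_i}F_{h_i\,cd}\big)
$$
*is symmetric in $a,b,c,d$. If the potentials are quadratic, $F$ is the prepotential of a semisimple Frobenius manifold of dimension $2n$.*

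For the one-matrix model, WDVV equations were proved in [CMMV] from a residue formula for third derivatives of the type found in [Kr]. We use the same principle. Systems of the form (0.4), and their relation to Frobenius manifolds and reflection groups, are due to Dubrovin [Du]. The closest result to (i) that we know is the differential algebraicity of the Potts generating function [BBM], whose loop representation involves two species [BBG].

Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\mathbb C^n$. Let $\Gamma$ be the group generated by the reflections
$$
s_iv=v-(Cv)_i\,\varepsilon_i .
$$
Recall that a function is *Liouvillian* if it is obtained from rational functions by algebraic operations, integrations and exponentiations.

**Theorem 3.** *For the perturbative solution, the following are equivalent:*

*(a) $\Gamma$ is finite;*

*(b) $W$ is algebraic in $x$ for one, or equivalently every, $t\in B$;*

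*(c) all moments $\int x^l d\mu_i$ are algebraic functions of $t$.*

*Moreover, $W$ is Liouvillian in $x$ if and only if $\Gamma$ has a solvable subgroup of finite index.*

**Corollary.** *Let $C$ come from a connected graph without loops, multiple edges being allowed. Then (b) and (c) hold exactly for the Dynkin diagrams of type ADE. The resolvents are Liouvillian exactly for these diagrams, the affine ADE diagrams, and the graphs with two vertices.*

Reflection groups were attached to equations like (0.2) by Borot and Eynard [BE], who used finite orbits to construct algebraic spectral curves; see also [Su]. The equivalence of (a) and (b) is in the same spirit. The least immediate implication in Theorem 3 is (c)⇒(a).

Our proof of Theorem 1 passes from an integrable operator in the sense of [IIKS] to a Riemann–Hilbert problem with simple jumps. Liouville's theorem then gives a Lax pair, and the Fredholm determinant is recovered from its coefficients. This technique was developed for Fredholm determinants of random matrix theory in [HI] and [BD], and in discrete form in [B]. The additional ingredient here is a $2n$-dimensional space of solutions that carries a nondegenerate quadratic form and does not depend on the potentials.

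## 1. An integrable operator and a Riemann–Hilbert problem

Let $Q=(Q_1,\dots,Q_n)^t$ be a vector of polynomials. Denote by $H(Q)$ the set of vectors $f=(f_1,\dots,f_n)^t$ such that:

- $f_i$ is holomorphic in $\mathbb C\setminus I_i$ and is $O(1/x)$ at infinity;
- $f_i$ has continuous boundary values inside $I_i$ and is $O(|x-u_p|^{-1/2})$ at its ends;
- $f_{i,+}+f_{i,-}+(Nf)_i=Q_i$ inside $I_i$, where $(Nf)_i=\sum_{j\ne i}C_{ij}f_j$.

The last condition is equivalent to
$$
f_+=s_if_-+Q_i\,\varepsilon_i\quad\text{on } I_i. \tag{1.1}
$$
We write $h(f)=\lim_{x\to\infty}xf(x)$.

**Proposition 1.1.** *If $u\in\mathcal U$, then for every $Q$ and $h$ there is exactly one $f\in H(Q)$ with $h(f)=h$. Near $I_i$ it has the form*
$$
f_i=f_i^{(0)}+f_i^{(1)}/\sqrt{\sigma_i}, \tag{1.2}
$$
*where $f_i^{(0)}$ and $f_i^{(1)}$ are analytic in $(x,u)$. If $u\notin\mathcal U$, there is a nonzero $f\in H(0)$ with $h(f)=0$.*

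*Proof.* For $x$ outside $\gamma_i$ put
$$
(Sg)_i(x)=\frac1{2\sqrt{\sigma_i(x)}}\oint_{\gamma_i}\frac{g_i(y)\sqrt{\sigma_i(y)}}{x-y}\,dy .
$$
Then $\mathcal K=NS$. Suppose that $g_i$ is holomorphic on and inside $\gamma_i$. Shrinking the contour continues $(Sg)_i$ to $\mathbb C\setminus I_i$. By the residue theorem, near $I_i$ this continuation equals $g_i/2$ plus a holomorphic function divided by $\sqrt{\sigma_i}$. Its two boundary values therefore add up to $g_i$. It is $O(x^{-2})$ at infinity.

If a scalar function of our class has boundary values adding up to zero, Liouville's theorem shows that it is a constant multiple of $1/\sqrt{\sigma_i}$. Consequently, $f$ belongs to $H(Q)$ and has $h(f)=h$ exactly when
$$
f=f^0-Sg,\qquad g=Nf,\qquad\text{where } f_i^0=h_i/\sqrt{\sigma_i}+(SQ)_i .
$$
Eliminating $f$ gives $(1+\mathcal K)g=Nf^0$. Conversely, any $L^2$ solution of this equation satisfies $g=N(f^0-Sg)$. Thus $g_i$ is holomorphic on and inside $\gamma_i$, and $g$ yields a solution $f$.

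The kernel of $\mathcal K$ is smooth, so $\mathcal K$ is of trace class, and it depends analytically on $u$. All the assertions now follow from the Fredholm alternative. ∎

*Proof of Theorem 1(i).* The terms of the Fredholm series do not change when the contours are deformed. Hence $D$ is a well-defined real-analytic function of $u$.

Suppose the segments have length at most $\rho$ and mutual distances at least $\delta\gg\rho$. Taking circles of radius $\rho$ for the $\gamma_i$, we get $\|\mathcal K\|=O(\rho^2/\delta^2)$, so $D\ne0$. Every connected component of the configuration space contains such a configuration. Therefore $\mathcal U$ is dense.

Now let $C\ge0$, and let $f\in H(0)$ have $h(f)=0$. Each $f_i$ is the Stieltjes transform of a complex measure $\nu_i$ on $I_i$ with zero mass and finite logarithmic energy. The jump condition says that $\sum_jC_{ij}\int\log|x-y|\,d\nu_j(y)$ is constant on $I_i$. Hence
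$$
\sum_{i,j}C_{ij}\iint\log|x-y|\,d\bar\nu_i(x)\,d\nu_j(y)=0 .
$$
The kernel $-\log|x-y|$ is positive definite on measures of zero mass. It follows that $\sum_jC_{ij}\nu_j=0$ for every $i$. Restricting to $I_i$ gives $\nu_i=0$. By Proposition 1.1, $u\in\mathcal U$. ∎

From now on $u\in\mathcal U$. Let $H$ be the union of the sets $H(k)$ over all constant vectors $k$. For $f\in H(k)$ write $k(f)=k$. By Proposition 1.1, the map $f\mapsto(h(f),k(f))$ is a linear isomorphism $H\to\mathbb C^{2n}$.

Near each endpoint $u_p$ of $I_i$, fix a branch of $\sqrt{u_p-x}$ cut along $I_i$. For $f\in H(Q)$ define the *edge coefficient* $a_p(f)$ by
$$
f_i(x)=\frac{a_p(f)}{\sqrt{2(u_p-x)}}+O(1).
$$

**Lemma 1.2 (Bilinear relation).** *For $f,g\in H$,*
$$
\sum_{p=1}^{2n}a_p(f)\,a_p(g)=h(f)^tk(g)+k(f)^th(g).
$$

*Proof.* The function $\hat f_i=2f_i+(Nf)_i-k_i(f)$ changes sign across $I_i$. Thus $\hat f_i\hat g_i$ is meromorphic inside $\gamma_i$. Its only possible poles are the two endpoints, with residues $-2a_p(f)a_p(g)$.

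We now expand $\sum_i\oint_{\gamma_i}\hat f_i\hat g_i$. The terms holomorphic inside $\gamma_i$ contribute nothing. Neither does $4f_ig_i$, which is holomorphic outside $\gamma_i$ and is $O(x^{-2})$. Since $C$ is symmetric, what remains is
$$
2\sum_{i\ne j}C_{ij}\Big(\oint_{\gamma_i}+\oint_{\gamma_j}\Big)f_ig_j\,dx-2h(f)^tk(g)-2k(f)^th(g).
$$
The first sum vanishes because $f_ig_j=O(x^{-2})$. ∎

Let $e_1,\dots,e_{2n}$ be the basis of $H$ dual to the coordinates $(h,k)$. Put $\Psi_{pa}=a_p(e_a)$, and write the $p$th row of $\Psi$ as $(\alpha_p^t,\beta_p^t)$. Lemma 1.2 says that
$$
\Psi^t\Psi=\eta:=\begin{pmatrix}0&1\\1&0\end{pmatrix}, \tag{1.3}
$$
which is (0.3). Thus $\Psi^{-1}=\eta\Psi^t$, and
$$
\alpha_p^t\beta_r+\alpha_r^t\beta_p=\delta_{pr}. \tag{1.4}
$$
In particular, $H$ has a second basis $\varphi_1,\dots,\varphi_{2n}$, defined by $a_r(\varphi_p)=\delta_{rp}$. It satisfies
$$
e_a=\sum_p\Psi_{pa}\varphi_p,\qquad h(\varphi_p)=\beta_p,\qquad k(\varphi_p)=\alpha_p. \tag{1.5}
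$$

## 2. Lax pair and the Schlesinger equations

Let $\Phi$ be the matrix with columns $e_1,\dots,e_n$, and let $\Theta$ have columns $e_{n+1},\dots,e_{2n}$. Then $x\Phi\to1$ and $\Theta=O(x^{-2})$ at infinity. By (1.1),
$$
\Phi_+=s_i\Phi_-\quad\text{on } I_i. \tag{2.1}
$$

**Proposition 2.1 (Lax pair).** *For all $p$ and $a$,*
$$
\varphi_p'=-\frac{\Phi\beta_p}{x-u_p},\qquad \frac{\partial e_a}{\partial u_p}=-\Psi_{pa}\,\varphi_p'. \tag{2.2}
$$

*Proof.* The vector $(x-u_p)\varphi_p'$ satisfies (1.1) with $Q=0$. Since $\varphi_p$ is bounded at every endpoint other than $u_p$, (1.2) shows that $(x-u_p)\varphi'_p$ has at most inverse square root singularities. At infinity it equals $-\beta_p/x+O(x^{-2})$. By uniqueness it is $-\Phi\beta_p$.

The vector $\partial e_a/\partial u_p+\Psi_{pa}\varphi_p'$ also satisfies (1.1) with $Q=0$, and it is $O(x^{-2})$ at infinity. The terms of order $(u_p-x)^{-3/2}$ in its two summands cancel. At the other endpoints neither summand has such a term. By uniqueness this vector is zero. ∎

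Together with (1.5), the first equation in (2.2) gives (0.5). By (2.1), the monodromy group of $\Phi$ is $\Gamma$.

**Corollary 2.2 (Compatibility conditions).** *Equations (0.4) hold, and*
$$
\frac{\partial A_p}{\partial u_r}=\frac{[A_p,A_r]}{u_p-u_r}\quad(r\ne p),\qquad\sum_r\frac{\partial A_p}{\partial u_r}=0. \tag{2.3}
$$

*Proof.* By (2.2), $\partial e_a/\partial u_r=\Psi_{ra}\Phi\beta_r/(x-u_r)$. Taking the edge coefficient at $u_p$, for $p\ne r$, gives the first equation in (0.4). The second holds because a common translation of the segments does not change $\Psi$. Differentiating $A_p=\beta_p\alpha_p^t$ and using (1.4) gives the Schlesinger equations (2.3). ∎

*Proof of Theorem 1(iii).* For any polynomial vector $R$, the vector $\Theta V'+\Phi R$ satisfies (1.1) with $Q=V'$ and has admissible singularities. With $R$ as in (0.6), it equals
$$
\Phi\Big(h+\Phi^{-1}\Theta V'-\big[\Phi^{-1}\Theta V'\big]_{\rm pol}\Big)=\frac hx+O(x^{-2}).
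$$
By Proposition 1.1 it is the unique solution of (0.2). Its edge coefficient at $u_p$ is the left-hand side of (0.7). ∎

Write $\Phi=\sum_{l\ge0}\Phi_lx^{-l-1}$. Since $\sum_pA_p=1$, equation (0.5) gives
$$
\Phi_0=1,\qquad l\,\Phi_l=\sum_{j=1}^l\Phi_{l-j}\sum_pu_p^jA_p .
$$
The expansion of $\Theta$ follows by termwise integration. We obtain the following.

**Corollary 2.3.** *For $f\in H(Q)$, the edge coefficients of $f$ and its Laurent coefficients at infinity are polynomials in $u$, $\Psi$, $h(f)$ and the coefficients of $Q$.*

## 3. Fredholm determinant and the τ-function

The τ-function of (2.3) is defined in [JMU], up to a constant factor, by
$$
\frac{\partial\log\tau}{\partial u_p}=\sum_{r\ne p}\frac{\operatorname{Tr}A_pA_r}{u_p-u_r}.
$$
The next statement therefore completes the proof of Theorem 1.

**Proposition 3.1.** *If $u_p$ and $u_{p'}$ are the two ends of $I_i$, then*
$$
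\frac{\partial\log D}{\partial u_p}=\sum_{r\ne p}\frac{\operatorname{Tr}A_pA_r}{u_p-u_r}-\frac1{4(u_p-u_{p'})}.
$$

*Proof.* Put $w=2(u_p-x)$. We extend the notation $a_p(f)$ to mean the coefficient of $w^{-1/2}$ in the Puiseux expansion of $f_i$. Let $\chi$ be the multiple of $\varepsilon_i/\big((x-u_p)\sqrt{\sigma_i}\big)$ whose leading term at $u_p$ is $w^{-3/2}\varepsilon_i$. This is also the leading term of $\varphi_p'$. Expanding $\chi$ gives
$$
a_p(\chi)=\frac1{4(u_p-u_{p'})}. \tag{3.1}
$$

Differentiation in $u_p$ multiplies the kernel of the $i$th component of $S$ by
$$
\frac{y-x}{2(x-u_p)(y-u_p)}.
$$
Hence $\partial S/\partial u_p$ has rank one, with image spanned by $\chi$. For holomorphic $g$, comparison of the leading singularities gives
$$
(\partial S/\partial u_p)\,g=-a_p(Sg)\,\chi .
$$

Each component of $\varphi_p'+SN\varphi_p'-\chi$ has boundary values adding up to zero, has at most inverse square root singularities, and is $O(x^{-2})$. So this vector vanishes. Applying $N$ gives $(1+\mathcal K)^{-1}N\chi=N\varphi_p'$. Therefore
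$$
\frac{\partial\log D}{\partial u_p}=\operatorname{Tr}\Big((1+\mathcal K)^{-1}N\frac{\partial S}{\partial u_p}\Big)=-a_p(SN\varphi_p')=a_p(\varphi_p')-a_p(\chi). \tag{3.2}
$$

It remains to find $a_p(\varphi_p')$. By (2.2), (1.5) and (1.4),
$$
(x-u_p)\varphi_p'=-\tfrac12\varphi_p-\sum_{r\ne p}(\alpha_r^t\beta_p)\,\varphi_r .
$$
Differentiating, we get
$$
\Big((x-u_p)\frac d{dx}+\frac32\Big)\varphi_p'=-\sum_{r\ne p}(\alpha_r^t\beta_p)\,\varphi_r' .
$$
The operator on the left multiplies $w^s$ by $s+\frac32$, so it preserves the coefficient $a_p$. For $r\neq p$, (2.2) gives $a_p(\varphi_r')=-\alpha_p^t\beta_r/(u_p-u_r)$. Hence
$$
a_p(\varphi_p')=\sum_{r\ne p}\frac{(\alpha_r^t\beta_p)(\alpha_p^t\beta_r)}{u_p-u_r}=\sum_{r\ne p}\frac{\operatorname{Tr}A_pA_r}{u_p-u_r}.
$$
Substituting this and (3.1) into (3.2) proves the claim. ∎

## 4. Perturbative solution and WDVV

We first check that the planar diagrams produce a solution to which Theorem 1 applies. The argument is a standard one-cut construction.

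**Lemma 4.1.** *Suppose that for $k=k^*$ the potentials have nondegenerate local minima at distinct points $c_i$. Fix $h^*\in(0,\infty)^n$. For every sufficiently small $\epsilon>0$ there is a ball $B$ around $(\epsilon h^*,k^*)$ on which (0.2) has a solution depending analytically on $t$, with the following properties:*

*(i) $u\in\mathcal U$;*

*(ii) near $I_i$ one has $W_i=\frac12(U_i-M_i\sqrt{\sigma_i})$, where $U_i$ and $M_i$ are holomorphic and $M_i>0$ on $I_i$;*

*(iii) its moments are the sums of the planar series obtained by expanding (0.1) around $x_{ia}=c_i$.*

*Proof.* The minima $c_i$ depend analytically on $k$. Write $V_i'(c_i+\xi)=\sum_{s\ge1}v_{is}\xi^s$, so that $v_{i1}>0$.

Let $m_{il}$ be the planar part of the formal expectation of $\hbar\sum_a(x_{ia}-c_i)^l$. It is a power series in $h$ with no terms of degree less than $1+l/2$, and $m_{i0}=h_i$. Integration by parts and planar factorization (see, e.g., [Bt]) give, for $l\ge0$,
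$$
\sum_{s\ge1}v_{is}m_{i,l+s}=\sum_{r+s=l-1}m_{ir}m_{is}+\sum_{j\ne i}C_{ij}\sum_{r,s\ge0}\binom{r+s}r\frac{(-1)^r\,m_{i,l+r}\,m_{js}}{(c_i-c_j)^{r+s+1}}. \tag{4.1}
$$

Give the sequences $(m_{il})_{l\ge1}$ the norm $\sum_{i,l}|m_{il}|\rho^{-l}$, and place equation number $l$ in position $l+1$. For small fixed $\rho$, the left-hand side of (4.1) is the linear operator $\operatorname{diag}(v_{i1})+O(\rho)$, which is invertible. The right-hand side is a bounded quadratic function of $(h,m)$. The implicit function theorem gives an analytic solution of norm $O(|h|^2)$.

Each homogeneous part of the formal solution is finitely supported in $l$, and so lies in our Banach space. By induction on the degree, it equals the corresponding Taylor term of the analytic solution. Thus the planar series converge.

Put $W_i=\sum_lm_{il}(x-c_i)^{-l-1}$ for $|x-c_i|>\rho$, and put $U_i=V_i'-(NW)_i$. We may assume that the discs $|x-c_i|\le3\rho$ are disjoint, and that $c_i$ is the only zero of $V'_i$ in the $i$th disc. Equations (4.1) say that the Laurent series of $U_iW_i-W_i^2$ in $\xi=x-c_i$ has no negative powers. Hence $(U_i-2W_i)^2$ extends holomorphically to the disc. On $|\xi|=2\rho$, and so also inside this circle,
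$$
(U_i-2W_i)^2=(V_i')^2-2V_i'\sum_j\frac{C_{ij}h_j}{x-c_j}+O(|h|^2).
$$

Let $h=\epsilon h^*$. By Rouché's theorem this function has exactly two zeros in $|\xi|<2\rho$. The substitution $\xi=\sqrt\epsilon\,\zeta$ shows that they are real and simple, with $\xi\sim\pm2\sqrt{h_i/v_{i1}}$. Take them as the ends of $I_i$. Then $U_i-2W_i=M_i\sqrt{\sigma_i}$, with $M_i$ holomorphic and nonvanishing.

This formula continues $W_i$ to $\mathbb C\setminus I_i$ and gives (0.2). The density of $\mu_i$ is $M_i\sqrt{|\sigma_i|}/(2\pi)$, and $M_i>0$ because $h_i>0$. Finally, (i) follows from Theorem 1(i), and all these properties persist in a neighborhood of $(\epsilon h^*,k^*)$. ∎

By Lemma 4.1, $W'\in H(V'')$ and $h(W')=0$. Its edge coefficients
$$
y_p=a_p(W')
$$
are nonzero. By Corollary 2.3 they are polynomials in $u$ and $\Psi$. Write $\partial_a=\partial/\partial t_a$.

**Proposition 4.2.** *On $B$ we have*
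$$
\partial_aW=e_a,\qquad \partial_au_p=-\frac{\Psi_{pa}}{y_p},\qquad F_{abc}=\sum_p\frac{\Psi_{pa}\Psi_{pb}\Psi_{pc}}{y_p}. \tag{4.2}
$$
*The map $t\mapsto u$ is a local diffeomorphism, and $t$ is a polynomial in $u$ and $\Psi(u)$.*

*Proof.* By Lemma 4.1(ii), $\partial_aW$ belongs to $H$ and has coordinates $(\partial_ah,\partial_ak)$. This is the first formula. The vector $\partial_aW+(\partial_au_p)W'$ is bounded near $u_p$, which gives the second. Since $\Psi$ is invertible, so is the Jacobian $(\partial_au_p)$.

Let $W^0\in H(V'-k)$ be the solution with $h(W^0)=0$. Note that $V'-k$ does not depend on $t$. We have $W=W^0+\sum_at_ae_a$, so the softness conditions read $(\Psi t)_p=-a_p(W^0)$. Since $\Psi^{-1}=\eta\Psi^t$, Corollary 2.3 shows that $t$ is a polynomial in $u$ and $\Psi$.

We turn to $F$. By (0.2), the function $\sum_jC_{ij}\int\log|x-y|\,d\mu_j(y)-V_i(x)$ equals a constant $\lambda_i$ on $I_i$. Differentiating $\mathcal E(\mu)$ therefore gives
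$$
F_{h_i}=\lambda_i,\qquad F_{k_i}=-\int x\,d\mu_i .
$$
Put $G_i(x)=\int\log(x-y)\,d\mu_i(y)$ and $g=\partial_b\partial_cG$. Different branches of $G$ differ by linear functions of $h$, so $g_i$ is single-valued outside $I_i$.

The expansion $G_i=h_i\log x+F_{k_i}/x+O(x^{-2})$ shows that $g$ vanishes at infinity and that $h_i(g)=F_{k_ibc}$. Inside $I_i$ we have $G_{i,+}+G_{i,-}+(NG)_i=V_i+\lambda_i$, up to a linear function of $h$. Since $V_i$ is affine in $t$, it follows that
$$
g_{i,+}+g_{i,-}+(Ng)_i=F_{h_ibc}.
$$

On the other hand, (2.2) and the first two formulas in (4.2) give
$$
g'=\partial_be_c=\sum_p(\partial_bu_p)\frac{\partial e_c}{\partial u_p}=\sum_p\frac{\Psi_{pb}\Psi_{pc}}{y_p}\,\varphi_p' .
$$
Hence $g=\sum_p\Psi_{pb}\Psi_{pc}\,\varphi_p/y_p$. Computing $h(g)$ and $k(g)$ from (1.5) yields the third formula in (4.2). ∎

*Proof of Theorem 2.* (i) Let $L$ be the field generated over $\mathbb C$ by the functions $u_p$ and $\Psi_{pa}$ on $B$. By Corollary 2.3 and Proposition 4.2, it contains $t$, the $y_p$, the moments and the $F_{abc}$. By (0.4) and (4.2), it is closed under all the $\partial_a$.

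The solutions of (1.3) form a translate of the group $O(2n,\mathbb C)$, which has dimension $n(2n-1)$. Thus $L$ has transcendence degree at most $2n+n(2n-1)$ over $\mathbb C$, and at most $n(2n-1)$ over $\mathbb C(t)$.

(ii) Let $\mathbf F_a$ be the matrix $(F_{abc})_{b,c}$. By (4.2) and (1.3),
$$
\eta^{-1}\mathbf F_a=\Psi^{-1}\operatorname{diag}(-\partial_au_1,\dots,-\partial_au_{2n})\,\Psi. \tag{4.3}
$$
These matrices commute, and this is the WDVV system.

Now let $V_i=v_ix^2/2+k_ix$. Then $W'=\sum_iv_ie_{n+i}$, so $y_p=\sum_iv_i\Psi_{p,n+i}$. By (4.2),
$$
\sum_iv_iF_{k_ibc}=\eta_{bc}.
$$
Thus the constant vector field $\sum_iv_i\,\partial/\partial k_i$ is the unit.

If $W(x)$ is the solution with data $(u,h,k)$, then $sW(x/s)$ is a solution with soft endpoints and data $(su,s^2h,sk)$. For $s$ near $1$ it belongs to our family, because the softness conditions determine $t$ from $u$. Hence $E=\sum_i(2h_i\,\partial/\partial h_i+k_i\,\partial/\partial k_i)$ is an Euler field:
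$$
EF=4F+\tfrac12h^tCh,\qquad Eu_p=u_p .
$$
By (4.3), multiplication by $E$ has the distinct eigenvalues $-u_p$. So the Frobenius manifold is semisimple. ∎

**Remark 4.3.** The argument for $\partial_aW=e_a$ applies to any polynomial variation $\delta V$ at fixed masses. It gives
$$
\delta W=\Theta\,\delta V'-\Phi\big[\Phi^{-1}\Theta\,\delta V'\big]_{\rm pol}.
$$
This determines the planar two-point function, which is the other input of the recursion in [BEO].

## 5. Reflection group and algebraicity

We begin with the dependence of the Schlesinger solution on $u$. Fix a small ball in $\mathcal U$.

**Proposition 5.1.** *If $\Gamma$ is finite, then $C$ is invertible and $\Psi$ is an algebraic function of $u$.*

*Proof.* The $\Gamma$-invariant vectors form the kernel of $C$. An invariant linear functional vanishes on every $\varepsilon_i$, and so is zero. By complete reducibility, $\ker C=0$.

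Take copies of the sphere cut along the segments, one for each $g\in\Gamma$. Glue the upper bank of $I_i$ on sheet $g$ to its lower bank on sheet $gs_i$. This gives a compact Riemann surface $\Sigma$, which is a Galois cover of the sphere branched over the $u_p$.

For $f\in H$, the vector $f-C^{-1}k(f)$ has the jump $s_i$ on $I_i$, by (1.1). It therefore extends to a $\Gamma$-equivariant meromorphic map $\Sigma\to\mathbb C^n$. This map has at most simple poles at the ramification points and no other poles. Conversely, restrict any such map to the identity sheet and subtract its value at infinity. The result lies in $H$. So $H$ is identified with the space of these maps.

Let $\Bbbk$ be the algebraic closure of $\mathbb Q(C,u)$ in $\mathbb C$. By Riemann's existence theorem in its algebraic form, the cover and its deck transformations are defined over $\Bbbk$. Hence so are the space $H$ and the functionals $h_i$, $k_i$, $a_p$. Consequently $\Psi_{pa}(u)\in\Bbbk$.

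Thus for every $u$ in the ball there is a nonzero polynomial $P$ over $\mathbb Q(C)$ with $P(u,\Psi_{pa}(u))=0$. There are only countably many such polynomials. By Baire's theorem one of these equations holds on an open set, and then on the whole ball by analyticity. ∎

**Proposition 5.2.** *If all the $A_p$ are algebraic functions of $u$, then $\Gamma$ is finite.*

*Proof.* Fix $u$. For large real $z$, consider the Möbius map $\tilde x=zx/(z-x)$. It sends $u$ to a nearby configuration $\tilde u(z)$. Regard
$$
z^{-2}(z-x)\,\Phi(x)\,\Phi(z)^{-1}
$$
as a function of $\tilde x$. It has the jumps (2.1) on the new segments and admissible singularities at their ends. It is holomorphic at the image of $x=\infty$, and it is asymptotic to $1/\tilde x$ as $\tilde x\to\infty$. By uniqueness, it is the matrix $\Phi$ of the configuration $\tilde u(z)$. Taking residues of $-\Phi^{-1}d\Phi$, we obtain
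$$
A_p(\tilde u(z))=\Phi(z)\,A_p(u)\,\Phi(z)^{-1}. \tag{5.1}
$$

The left-hand side of (5.1) is algebraic in $z$. The analytic continuations of the right-hand side are its conjugates by the elements of $\Gamma$. Hence some subgroup $\Gamma_0$ of finite index commutes with all the functions $\Phi A_p\Phi^{-1}$.

Let $g\in\Gamma_0$. The matrix $X=\Phi^{-1}g\Phi$ commutes with every $A_p$, so (0.5) gives
$$
X'=\sum_p\frac{[A_p,X]}{z-u_p}=0 .
$$
Since $X(\infty)=g$, we have $g\Phi=\Phi g$. Continuing across $I_i$ gives $gs_i\Phi=s_i\Phi g=s_ig\Phi$. So $g$ is central in $\Gamma$.

Thus the center of $\Gamma$ has finite index. By Schur's theorem, the commutator subgroup of $\Gamma$ is finite. The abelianization is also finite, being generated by $n$ elements of order at most two. Hence $\Gamma$ is finite. ∎

*Proof of Theorem 3.*

**(a)⇒(b).** The vector $W-C^{-1}V'$ has the jumps $s_i$. It extends meromorphically to the compact surface $\Sigma$, and so is algebraic.

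**(b)⇒(a).** Let $f=d^mW/dx^m$ with $m\ge\max_i\deg V_i$. Then $f_+=s_if_-$ on $I_i$, so the branches of $f$ are the vectors $gf$ with $g\in\Gamma$. The component $f_i$ is unbounded at the ends of $I_i$, where the other components are holomorphic. Hence the components of $f$ are linearly independent, and the branches $gf$ are distinct. So the monodromy group of $f$ is $\Gamma$. If $W$ is algebraic, this group is finite.

**(a)⇒(c).** By Propositions 5.1 and 4.2, $t$ is an algebraic function of $u$. Hence $u$ and $\Psi$ are algebraic functions of $t$. By Corollary 2.3, so are the moments.

**(c)⇒(a).** By (4.2), $\Phi=\partial W/\partial h$, so the Laurent coefficients of $\Phi$ are algebraic in $t$. The same then holds for the Laurent coefficients $\sum_pu_p^lA_p$ of $-\Phi^{-1}\Phi'$.

By (1.4), $\operatorname{Tr}A_p=\frac12$. Taking traces shows that the power sums of the $u_p$ are algebraic, and hence so are the $u_p$. Inverting a Vandermonde matrix shows that the $A_p$ are algebraic in $t$. Since $t\mapsto u$ is an algebraic local diffeomorphism, they are algebraic in $u$. Now apply Proposition 5.2.

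**Quadratures.** We use two facts from [Kh]. First, a Liouvillian function has a monodromy group with a solvable subgroup of finite index. Second, a Fuchsian system whose monodromy group has such a subgroup has only Liouvillian solutions.

If $W$ is Liouvillian, so are the components of the vector $f$ above. The group $\Gamma$ embeds in the product of their monodromy groups, and so has a solvable subgroup of finite index. Conversely, if $\Gamma$ has such a subgroup, then $\Phi$ is Liouvillian. By (0.5) and (0.6), so are $\Theta$ and $W$. ∎

*Proof of the Corollary.* Here $\Gamma$ is the Weyl group of the symmetric generalized Cartan matrix $C$. By [Ka, Ch. 3], it is the Coxeter group in which $s_is_j$ has order $2$, $3$ or $\infty$ according as $i$ and $j$ are joined by no edge, one edge, or several edges. It is finite exactly for the ADE diagrams. As a Coxeter group it is affine exactly for the affine ADE diagrams and for two vertices joined by several edges.

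An affine Coxeter group has an abelian subgroup of finite index. An irreducible Coxeter group that is neither finite nor affine contains a nonabelian free group [MV], and so has no solvable subgroup of finite index. The claim now follows from Theorem 3. ∎
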